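# The exact storage of combinatorial batch codes on a positive proportion of the range below $\binom{m}{k-2}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N(n,k,m)$ be the least total storage of a combinatorial batch code with $n$ items, $m$ servers and batch size $k$. Bhattacharya, Ruj and Roy determined it to within one on an interval of length $O(m^{k-3})$ below $n=\binom m{k-2}$. For every $k\ge6$ and all large $m$, we determine it exactly on an interval of length $\Theta(m^{k-2})$. We also locate, asymptotically, the point where the formula stops holding. This point is $\frac49\binom m4$ for $k=6$ and $\frac38\binom m5$ for $k=7$. The proof combines a parity obstruction with hypergraphs in which every $r+1$ vertices span 0 or 2 edges.

## 1. Introduction

Batch codes were introduced in [8], and their combinatorial version was studied systematically in [10]. By Hall's theorem, a *combinatorial batch code* (CBC) with parameters $n,k,m$ is a multiset of $n$ subsets of an $m$-set $V$ such that

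> every $Y\subseteq V$ with $|Y|\le k-1$ contains at most $|Y|$ members.

Its *storage* is the sum of the sizes of its members, and $N(n,k,m)$ is the least possible storage. Throughout, $m\ge k\ge5$ and
$$r=k-3,\qquad q=m-k+1,\qquad M=\binom m{k-2},\qquad d=M-n .$$

### Previous results

The value of $N(n,k,m)$ is known for all $n\ge M$ [1, 3, 10]. For $n\le M$, Bhattacharya, Ruj and Roy [1] proved
$$N(n,k,m)\ \ge\ (k-2)n-\lfloor 2d/q\rfloor . \tag{1}$$
This is the best of their lower bounds whenever $n>\frac2{k-2}\binom m{k-3}$. They also proved
$$N(n,k,m)\ \le\ (k-2)n-2\lfloor d/q\rfloor\qquad\text{for } 0\le d\le q\,A(m,4,k-3), \tag{2}$$
where $A(m,4,k-3)$ is the largest size of a binary code of length $m$, constant weight $k-3$ and distance 4.

The two bounds agree for about half of the values of $d$ in (2), and differ by one for the rest. The range in (2) has length less than $\frac{k-2}{m-k+3}M$, a vanishing fraction of $M$ when $k$ is fixed.

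Silberstein and Gál [14] took up the open question of whether the lower bound of [1] is tight beyond this range. They showed that it is for $(n,k,m)=(t^2+t-1,\,t^2-t-1,\,t^2-t)$, where $t\ge3$ is a prime power. The other exact results that I know of concern $m=k$, very small $n-m$, or $k\le5$ [2, 3, 9, 10, 12]. I could not consult [9] or [12] in full, and I claim no novelty for the special case $k=5$.

### New results

Define
$$s^*(d)=\begin{cases}\lfloor 2d/q\rfloor&\text{if $q$ is even and } 2d\ge q(q+3),\\[2pt] 2\lfloor d/q\rfloor&\text{otherwise.}\end{cases}$$

**Theorem 1.** Let $1\le n\le M$. If $q$ is odd or $m\ge 2k-3$, then $N(n,k,m)\ge (k-2)n-s^*(d)$.

This sharpens (1). In particular, whenever $m-k$ is even, (2) is an equality throughout its range.

To state the main theorem, call a multiset of $r$-sets (*edges*) a **0-or-2 system** if every $(r+1)$-set of vertices contains exactly 0 or 2 edges, counted with multiplicity. The system is *simple* if no edge is repeated. Frankl and Füredi [4] asked how large a simple 0-or-2 system can be. Let $\rho_r(p)\binom pr$ be the largest size of one on $p$ vertices. The property passes to induced subsystems, so by averaging $\rho_r(p)$ is nonincreasing in $p$. Put
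$$\rho_r=\lim_{p\to\infty}\rho_r(p),\qquad \gamma_k=\frac{k-2}{2}\,\rho_{k-3}.$$

**Theorem 2 (main theorem).** For every $k\ge6$ and $\varepsilon>0$ there are $m_0$ and $\delta>0$ such that the following hold for all $m\ge m_0$.

(a) If $(1-\gamma_k+\varepsilon)M\le n\le M$, then
$$N(n,k,m)=(k-2)n-s^*(d). \tag{3}$$

(b) If $1\le n\le(1-\gamma_k-\varepsilon)M$, then
$$N(n,k,m)\ge (k-2)n-2d/q+\delta m^{k-3}.$$

Thus the constant $\gamma_k$ in (a) is best possible. The next result shows that it is always positive.

**Theorem 3.** We have $\gamma_6=5/9$, $\gamma_7=5/8$ and $\gamma_8\ge3/8$. For every $k\ge6$,
$$\frac1{8k}\le\gamma_k\le\frac{k-2}{2(k-3)} .$$

The two exact values and the upper bound are translations of known results on 0-or-2 systems [4, 7]. The lower bounds are proved here.

For example, let $m$ be even and large. Then for every $n$ with $(\frac49+\varepsilon)\binom m4\le n\le\binom m4$,
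$$N(n,6,m)=4n-2\left\lfloor\frac{\binom m4-n}{m-5}\right\rfloor ,$$
and $4/9$ cannot be lowered.

Finally, there is a version that does not require $m$ to be very large in terms of $k$.

**Theorem 4.** There is an absolute constant $c>0$ such that (3) holds whenever $k\ge6$, $m\ge2k-3$ and $(1-c/k)M\le n\le M$.

We use one standard fact, the full rank of inclusion matrices.

**Fact (Gottlieb [5]).** Let $|W|\ge2r+3$ and let $h$ be a real function on the $(r+1)$-subsets of $W$. If $\sum_{S\subset Y}h(S)=0$ for every $(r+2)$-set $Y\subseteq W$, then $h=0$.

## 2. A counting identity

We first make the error terms in the double count of [1, 10] explicit. Fix a CBC with storage $N$, and let $n_j$ be the number of its members of size $j$. Define
$$s=(r+1)n-N=\sum_j(r+1-j)n_j,\qquad \Delta=2d-qs .$$
We call $s$ the *saving*. For an $(r+2)$-set $Y$, let $\sigma(Y)\ge0$ be $r+2$ minus the number of members contained in $Y$. Note that $m=r+q+2$.

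**Lemma 5.** Put $b_j=\binom{m-j}q-(q+1)-(r+1-j)\binom{q+1}2$. Then
$$\frac{q+1}2\,\Delta=\sum_Y\sigma(Y)+\sum_jb_jn_j. \tag{4}$$
Moreover $b_r=b_{r+1}=0$, and $b_j\ge\binom q2$ for all other $j$. Hence $\Delta\ge0$, and if $\Delta\le q-2$ then every member has size $r$ or $r+1$.

*Proof.* A $j$-set lies in $\binom{m-j}q$ sets of size $r+2$, and $(r+2)\binom m{r+2}=(q+1)M$. Therefore
$$\sum_Y\sigma(Y)=(q+1)\Big(d+\sum_jn_j\Big)-\sum_j\binom{m-j}qn_j ,$$
which rearranges to (4).

Direct calculation gives $b_r=b_{r+1}=0$, $b_{r+2}=\binom q2$ and $b_{r-1}=\binom{q+1}3\ge\binom q2$. The sequence $(b_j)_{0\le j\le m}$ is convex, so the bound holds for all other $j$. If $\Delta\le q-2$, the left side of (4) is at most $\binom q2-1$, which gives the last assertion. ∎

Let $f$ and $g$ be the multiplicity functions of the members of size $r$ and $r+1$ respectively. For an $(r+1)$-set $S$ put
$$h(S)=2-2g(S)-\sum_{T\subset S}f(T). \tag{5}$$
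An $r$-subset of an $(r+2)$-set $Y$ lies in exactly two $(r+1)$-subsets of $Y$. So if all members contained in $Y$ have size $r$ or $r+1$, then
$$\sum_{S\subset Y}h(S)=2\sigma(Y). \tag{6}$$

## 3. The parity obstruction

For a function $h$ on the $(q+1)$-subsets of a finite set, define $\partial h(Z)=\sum_{B\supset Z}h(B)$ on $q$-sets $Z$. Write $\sum h$ for the sum of all values of $h$. In the next lemma $h$ may take negative values.

**Lemma 6.** Let $q\ge1$, and let $h$ be an integer-valued function on $(q+1)$-sets with $\Delta:=\sum h\le q-1$. Suppose that $\partial h=2\tau$, where $\tau$ takes nonnegative integer values. Then $\tau=\partial u$ for some function $u$ with nonnegative integer values. In particular, $\Delta=2\sum u$ is even.

*Proof.* We have $\sum\tau=(q+1)\Delta/2$. This shows that $\Delta\ge0$, and that the last assertion follows from the existence of $u$.

We use induction on $q+\Delta$. If $\Delta=0$, take $u=0$. So let $\Delta>0$, which forces $q\ge2$. It suffices to find a $(q+1)$-set $B$ such that $\tau$ is positive on all its $q$-subsets, since we can then apply induction to $h-2\cdot\mathbf 1_B$.

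For a point $v$, define $h_v(A)=h(A\cup\{v\})$ and $\tau_v(A)=\tau(A\cup\{v\})$ on sets $A$ that avoid $v$. Put $\Delta_v=\sum h_v$. Then $\partial h_v=2\tau_v$, so
$$0\le \frac{q\Delta_v}2=\sum\tau_v\le\sum\tau=\frac{(q+1)\Delta}2 .$$
Since $\Delta<q$ and $\Delta_v$ is an integer, $0\le\Delta_v\le\Delta$. Each point is therefore of one of two kinds.

* (i) $\Delta_v=\Delta$. Then the $q$-sets avoiding $v$ have total $\tau$-weight exactly $\Delta/2$.
* (ii) $\Delta_v<\Delta$. Then $\Delta_v\le q-2$, so by induction $\tau_v=\partial u_v$, where $u_v$ takes nonnegative integer values and $\sum u_v=\Delta_v/2<q-1$.

Suppose first that every $\Delta_v$ is $0$ or $\Delta$. Since $\sum_v\Delta_v=(q+1)\Delta$, the points of kind (i) form a $(q+1)$-set $B$, and $\tau$ is supported on subsets of $B$. By (i), $\tau(B\setminus\{v\})=\Delta/2>0$ for all $v\in B$, as required.

Otherwise, choose $v$ with $0<\Delta_v<\Delta$ and a $q$-set $Z$ with $u_v(Z)>0$. Put $B=Z\cup\{v\}$. Then $\tau$ is positive on every $q$-subset of $B$ that contains $v$. It remains to show that $\tau(Z)>0$.

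If every $z\in Z$ is of kind (i), then $\tau(Z)\ge(q+1)\Delta/2-q\Delta/2>0$.

If some $z\in Z$ is of kind (ii), consider the $q-1$ sets $B\setminus\{z,y\}$ with $y\in Z\setminus\{z\}$. The function $\tau_z=\partial u_z$ is positive on all of them. A $q$-set other than $B\setminus\{z\}$ contains at most one of them, and $\sum u_z<q-1$. Hence $u_z(B\setminus\{z\})>0$, and so $\tau(Z)=\tau_z(Z\setminus\{z\})>0$. ∎

**Proof of Theorem 1.** Suppose that a CBC has saving $s>s^*(d)$. Since $\Delta\ge0$, we have $s\le\lfloor2d/q\rfloor\le2\lfloor d/q\rfloor+1$. So the second case in the definition of $s^*$ applies, and $s=\lfloor 2d/q\rfloor$ is odd. It follows that $0\le\Delta<q$ and $\Delta\equiv q\pmod2$, whence $\Delta\le q-2$.

By Lemma 5, all members have size $r$ or $r+1$. Thus $s=n_r$, identity (6) holds for all $Y$, and the function (5) satisfies
$$\sum h=2M-2n_{r+1}-(q+2)n_r=\Delta .$$
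Complementation in $V$ turns $(r+1)$-sets into $(q+1)$-sets and $(r+2)$-sets into $q$-sets. So Lemma 6 applies with $\tau=\sigma$, and $\Delta$ is even. This is a contradiction if $q$ is odd.

Now let $q$ be even and $m\ge2k-3=2r+3$. Lemma 6 gives an integer-valued $u$ with $\sum_{S\subset Y}(h-2u)(S)=0$ for all $Y$. By the Fact, $h=2u$. Hence $\sum_{T\subset S}f(T)$ is even for every $(r+1)$-set $S$.

Since $s=\sum f$ is odd, some $r$-set $T$ has odd multiplicity. Each of the $q+2$ sets $T\cup\{v\}$ then contains another $r$-set of odd multiplicity, and these $r$-sets are distinct. Thus $s\ge q+3$, so $2d\ge qs\ge q(q+3)$. This puts us in the first case of the definition of $s^*$, a contradiction. ∎

## 4. Codes from 0-or-2 systems

Given $r$ and $m$, call an integer $e$ **realizable** if there is a 0-or-2 system of $r$-sets on $m$ vertices with exactly $e$ edges.

**Lemma 7.** If $e$ is realizable and $e\le n\le M-qe/2$, then $N(n,k,m)\le(k-2)n-e$.

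*Proof.* Take as members the $e$ edges, together with every $(r+1)$-set that contains no edge. Exactly $(q+2)e/2$ sets of size $r+1$ contain an edge, so there are $M-qe/2$ members.

A set of size less than $r$ contains no member. A set of size $r$ or $r+1$ contains at most $2\le r$ members. Suppose an $(r+2)$-set $Y$ contains $t$ edges. Each lies in two $(r+1)$-subsets of $Y$, so exactly $t$ of these subsets contain an edge. Hence $Y$ contains $t+(r+2-t)=r+2$ members.

So we have a CBC. Delete members of size $r+1$ until $n$ members remain. ∎

The construction behind (2) is the special case in which every edge is doubled. Such systems have only $O(m^{r-1})$ edges, whereas simple ones can have $\Theta(m^r)$.

**Blow-ups.** Let $H$ be a simple 0-or-2 system on $[p]$, and let $x\in\mathbb Z_{\ge0}^p$. The *blow-up* $H[x]$ has disjoint parts of sizes $x_1,\dots,x_p$. Its edges are the $r$-sets that take one vertex from each part indexed by some edge of $H$. Their number is
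$$P_H(x)=\sum_{E\in H}\prod_{i\in E}x_i .$$
The blow-up is again a 0-or-2 system. An $(r+1)$-set meeting $r+1$ parts inherits the property from $H$. One meeting exactly $r$ parts contains 0 or 2 edges, and one meeting fewer parts contains none. Balanced blow-ups show that
$$\rho_r\ge\rho_r(p)\prod_{i<r}(1-i/p). \tag{7}$$

The general construction in [4] has density $2^{1-r}$. The next lemma, with (7), gives polynomial density. Part (a) is the cup product of cochains. A sum condition followed by a blow-up was used by Sidorenko [13] for the weaker requirement "at most two edges". In (b) we sum only alternate entries, and this gives exactly 0 or 2.

**Lemma 8.**

(a) For $a,b\ge2$ and $p\ge a+b-1$, we have $\rho_{a+b-1}(p)\ge\rho_a(p)\rho_b(p)$.

(b) For $p\ge r\ge3$, we have $\rho_r(p)\ge1/(2p)$.

*Proof.* (a) Take extremal systems $F$ of $a$-sets and $G$ of $b$-sets on $[p]$, and permute the vertices of each independently at random. Declare $\{x_1<\dots<x_{a+b-1}\}$ an edge if $\{x_1,\dots,x_a\}\in F$ and $\{x_a,\dots,x_{a+b-1}\}\in G$. The expected density is $\rho_a(p)\rho_b(p)$.

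Consider $y_1<\dots<y_{a+b}$. Let $u$ and $v$ be the indicators of $\{y_1,\dots,y_a\}\in F$ and $\{y_{a+1},\dots,y_{a+b}\}\in G$. Let $\varphi\in\{0,2\}$ count the edges of $F$ in $\{y_1,\dots,y_{a+1}\}$, and let $\psi\in\{0,2\}$ count the edges of $G$ in $\{y_a,\dots,y_{a+b}\}$.

Deleting one of $y_1,\dots,y_a$ gives $(\varphi-u)v$ edges in total, and deleting one of the other points gives $u(\psi-v)$. For $(u,v)=(0,0),(0,1),(1,0),(1,1)$ the sum is $0,\varphi,\psi,2$ respectively. So the new system is a 0-or-2 system.

(b) First let $r=2t+1$. Colour $\{x_1<\dots<x_r\}\subseteq[p]$ by $x_2+x_4+\dots+x_{2t}$ modulo $p$. Given $y_1<\dots<y_{2t+2}$, deleting either $y_{2j-1}$ or $y_{2j}$ produces the same sum
$$\Sigma_j=\sum_{i<j}y_{2i}+\sum_{j\le i\le t}y_{2i+1}\qquad(1\le j\le t+1).$$
The differences $\Sigma_j-\Sigma_{j+1}=y_{2j+1}-y_{2j}$ are positive and add up to less than $p$. So the $\Sigma_j$ are distinct modulo $p$, and every colour class is a 0-or-2 system. Hence $\rho_r(p)\ge1/p$ for odd $r$.

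Balanced complete bipartite graphs give $\rho_2(p)\ge1/2$, so (a) settles the case of even $r$. ∎

**Proof of Theorem 3.** Frankl and Füredi [4] showed that the largest simple 0-or-2 systems of triples are the balanced blow-ups of a system with 6 vertices and 10 edges. Thus $\rho_3=5/18$.

Gunderson and Semeraro [7], following an argument of de Caen, showed that a simple 0-or-2 system on $p$ vertices has at most $\frac p{r^2}\binom p{r-1}$ edges. Thus $\rho_r\le1/r$. They also showed that this bound is attained for $r=4$ and infinitely many $p$. Thus $\rho_4=1/4$, an asymptotic value that they credit to Baber. These results give $\gamma_6$, $\gamma_7$ and the upper bound.

Lemma 8(a) gives $\rho_5\ge\rho_4\rho_2\ge1/8$, so $\gamma_8\ge3/8$. Lemma 8(b) and (7) with $p=r^2$ give $\rho_r\ge1/(4r^2)$. Hence $\gamma_k\ge(r+1)/(8r^2)\ge1/(8k)$. ∎

## 5. Realizing every admissible number of edges

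An exact formula for every $n$ requires systems with a prescribed number of edges. In this section $r\ge3$. Call an integer $e\ge0$ **admissible** if either

* $e$ is even, or
* $e$ is odd, $m-r$ is even and $e\ge m-r+1$.

Since $m-r=q+2$, the number $s^*(d)$ is always admissible.

We first get close to $e$ with a blow-up, and then make up the difference with doubled edges. Call an $r$-set *free* in a blow-up if it meets at most $r-2$ parts.

**Lemma 9.** Suppose that a blow-up on $m$ vertices has $e_0$ edges and $\Phi$ free sets. Then every $e\equiv e_0\pmod 2$ with $e_0\le e\le e_0+2\Phi/m$ is realizable.

*Proof.* As in Graham and Sloane [6], label the vertices by $\mathbb Z_m$ and choose at least $\Phi/m$ free sets with the same sum of labels. No $(r+1)$-set contains two of them. An $(r+1)$-set containing one of them meets at most $r-1$ parts, so it contains no edge of the blow-up. Add two copies each of $(e-e_0)/2$ of the chosen sets. ∎

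To control parity, label $H$ so that $\{1,\dots,r\}$ is an edge. For admissible $e$, call an integer vector $x$ with sum $m$ *compatible with $e$* if

* $e$ is even and $x_2,\dots,x_p$ are even, or
* $e$ is odd, $x_2,\dots,x_r$ are odd and $x_{r+1},\dots,x_p$ are even.

Then $P_H(x)\equiv e\pmod2$. In the first case every monomial is even. In the second case $x_1$ is odd because $m-r$ is even, so exactly one monomial is odd.

**Proposition 10.** Fix $r\ge3$ and $0<\eta<\rho_r$. For all large $m$, every admissible $e\le(\rho_r-\eta)\binom mr$ is realizable.

*Proof.* In a blow-up with $p$ parts, all $r$-subsets of the largest part are free. So for fixed $p$ there is $c_p>0$ such that, for large $m$, every such blow-up satisfies
$$2\Phi/m\ge c_pm^{r-1}. \tag{8}$$

**Step 1: the case $e\le Km^2$, for any fixed $K\ge1$.** Fix an odd integer $a\ge5K$ and put $L=m-(r-3)-a$. Blow up a single edge with part sizes $L-b,\,b,\,a,\,1,\dots,1$. This gives $ab(L-b)$ edges.

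If $e$ is even, let $b$ run through the even integers in $[0,L/2]$. If $e$ is odd, then $L$ is even. In that case let $b$ run through the odd integers in $[0,L/2]$, and begin the list with the additional blow-up with part sizes $m-r+1,1,\dots,1$.

In both cases all the edge counts have the parity of $e$. The first is at most $e$, and the last is $(a/4-o(1))m^2>e$. Each exceeds its predecessor by at most $2am$, which is at most $c_rm^{r-1}$ for large $m$. Apply Lemma 9 to the last count that does not exceed $e$.

**Step 2: a path of blow-ups.** For a large enough number of vertices, an extremal simple system $H$ has $P_H>(\rho_r-\eta/2)/r!$ at the uniform probability vector. Let $\mathbf a$ maximize $P_H$ over all probability vectors. Restrict $H$ to the support of $\mathbf a$, and label this support $[p]$ so that $\{1,\dots,r\}$ is an edge. Write $P=P_H$. Then
$$P(\mathbf a)>(\rho_r-\eta/2)/r!,\qquad \mu:=\min_ia_i\in(0,\tfrac12].$$

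Write $P=x_1x_2C+x_1D_1+x_2D_2+D_0$, where $C,D_0,D_1,D_2$ are homogeneous polynomials in $x_3,\dots,x_p$. Put $w=(1,-1,0,\dots,0)$ and $Q=(x_2-x_1)C+D_1-D_2$. Then
$$P(x+tw)=P(x)+tQ(x)-t^2C(x). \tag{9}$$
By maximality, $Q(\mathbf a)=0$. Also $\kappa:=C(\mathbf a)\in(0,1]$.

For real $0\le T\le m$ define
$$y(T)=T\mathbf a+\tfrac{m-T}2\,(1,1,0,\dots,0).$$
Its coordinates sum to $m$, and the first two are at least $\mu m$. The polynomial $Q$ is homogeneous and depends on $x_1,x_2$ only through their difference. The coordinates of $y(T)$ other than the first two sum to at most $T$. Hence
$$Q(y(T))=0,\qquad C(y(T))=\kappa T^{r-2},\qquad P(y(T))\le m^2T^{r-2}. \tag{10}$$

**Step 3: the case $e>Km^2$, for a suitably large constant $K$.** Put
$$\theta=\min\{\mu/2,\ c_p/5,\ \eta\},\qquad\zeta=\kappa\theta^2/4\le\eta/4 .$$
We have $P(y(0))=0$ and $P(y(m))=m^rP(\mathbf a)>(1+\zeta)e$. So there is $T$ such that $y=y(T)$ satisfies $P(y)=(1+\zeta)e$. By (10), $Km^2<e\le m^2T^{r-2}$, and in particular $T^{r-2}>K$. For $t\ge\frac34\theta m$, (9) and (10) give
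$$P(y+tw)=(1+\zeta)e-\kappa t^2T^{r-2}\le(1+\zeta)e-\tfrac94\zeta e<(1-\zeta)e. \tag{11}$$

Round each of $y_2,\dots,y_p$ to a nearest integer of the required parity, and adjust the first coordinate to keep the sum equal to $m$. This gives a vector $x$ compatible with $e$ such that $|x_i-y_i|\le p$ for all $i$.

For $0\le t\le\theta m$, every coordinate of $y+tw$ is at least $\mu T/2$. So the corresponding coordinate of $x+tw$ differs from it by a relative error of at most $2p/(\mu T)$. Since $P$ has nonnegative coefficients, we can choose $K=K(r,p,\mu,\zeta)$ so large that, for all these $t$, the vector $x+tw$ is positive and
$$(1+\zeta)^{-1}<\frac{P(x+tw)}{P(y+tw)}<1+\zeta .$$
Thus $P(x)>e$. By (11), $P(x+tw)<e$ when $t$ is the largest even integer not exceeding $\theta m$.

Now let $t$ run through the even integers in $[0,\theta m]$. All the vectors $x+tw$ are compatible with $e$. We have $|Q(x)|=|Q(x)-Q(y)|=O(m^{r-2})$ and $C(x)\le m^{r-2}$. By (9), consecutive values of $P(x+tw)$ therefore differ by at most
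$$4\theta m^{r-1}+O(m^{r-2})\le c_pm^{r-1}.$$
Apply Lemma 9 and (8) to the first value that does not exceed $e$. Together with Step 1 for this $K$, this completes the proof. ∎

**Proof of Theorem 2(a).** We may assume $\varepsilon<\gamma_k$. The lower bound is Theorem 1. For the upper bound, put $e=s^*(d)$ and $\eta=\varepsilon/(r+1)$. Since $M=\frac{q+2}{r+1}\binom mr$ and $d\le(\gamma_k-\varepsilon)M$, for large $m$ we have
$$e\le\frac{2d}q\le\frac{q+2}q(\rho_r-2\eta)\binom mr\le(\rho_r-\eta)\binom mr .$$
By Proposition 10, $e$ is realizable. Also $n=M-d\le M-qe/2$. Since $\gamma_k\le1$, we have $n\ge\varepsilon M\ge e$ for large $m$. Lemma 7 now gives (3). ∎

Theorem 4 needs a version of Proposition 10 that is uniform in $r$.

**Proposition 11.** There is an absolute constant $c_0>0$ such that, for $r\ge3$ and $m\ge2r+3$, every admissible $e\le c_0r^{-2}\binom mr$ is realizable.

*Proof.* For any bounded range of $r$, this follows from Proposition 10 and $\rho_r>0$. The finitely many small values of $m$ are handled by shrinking $c_0$ until only $e=0$ remains. So assume that $r$ is large.

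*Case $m\le r^2$.* Blow up a single edge, with part sizes $(m,0,\dots,0)$ if $e$ is even and $(m-r+1,1,\dots,1)$ if $e$ is odd. At most $(r-1)\binom m2\le\frac12\binom mr$ sets fail to be free. Lemma 9 therefore covers all admissible $e\le\frac1m\binom mr$, which suffices.

*Case $m>r^2$.* Put $z=2\lceil50m/r^2\rceil$ and $p=\lfloor(m-r)/z\rfloor$. For large $r$,
$$r^2/200\le p\le r^2/100,\qquad pz\ge m-r-z\ge(1-2/r)m .$$
By Lemma 8(b), there is a simple 0-or-2 system $H$ on $[p]$ with density at least $1/(2p)$. We make two observations about an arbitrary blow-up of $H$ on $m$ vertices.

First, at least $\frac45\binom mr$ sets are free. Let $t=\lfloor r/2\rfloor$. By Maclaurin's inequality and $m\ge2p$, a random $t$-set meets $t$ different parts with probability at most
$$\frac{\binom pt(m/p)^t}{\binom mt}=\prod_{i<t}\frac{1-i/p}{1-i/m}\le\prod_{i<t}\Big(1-\frac i{2p}\Big)\le\exp\Big(-\frac1{2p}\binom t2\Big)\le\frac1{10}.$$
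Inside a random $r$-set choose two disjoint random $t$-sets. If the $r$-set is not free, one of the two meets $t$ different parts. This has probability at most $1/5$.

Second, every vertex $v$ has degree at most $\frac4{5m}\binom mr$. Count pairs $(E,S)$, where $E$ is an edge through $v$ and $S\supset E$ has size $r+1$. Each $S$ occurs at most twice, and $S\setminus\{v\}$ is not free. So $(m-r)\deg(v)\le\frac25\binom mr$, and $m-r\ge m/2$.

It follows that moving two vertices to another part raises the number of edges by at most $\frac8{5m}\binom mr\le2\Phi/m$.

Start with part sizes $(m,0,\dots,0)$ if $e$ is even. If $e$ is odd, start with $(m-r+1,1,\dots,1,0,\dots,0)$, with $r-1$ ones. This vector is compatible with $e$ and gives at most $e$ edges. Move vertices out of part 1, two at a time to the same part, until every other part has received $z$ vertices. Compatibility is preserved throughout.

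At the end all parts have size at least $z$, so the number of edges is at least
$$\frac1{2p}\binom prz^r\ge\frac{50}{r^2}\Big(1-\frac{200}r\Big)^r\Big(1-\frac2r\Big)^r\frac{m^r}{r!}>c_0r^{-2}\binom mr$$
for a suitable absolute $c_0$. Apply Lemma 9 to the last blow-up in the sequence that has at most $e$ edges. ∎

**Proof of Theorem 4.** Take $c=\min\{c_0/6,1\}$ and $e=s^*(d)$. Then
$$e\le \frac{2d}q\le\frac{2c}{k}\cdot\frac{q+2}{q(r+1)}\binom mr\le c_0r^{-2}\binom mr .$$
Also $e\le2d\le M-d=n\le M-qe/2$. Apply Proposition 11, Lemma 7 and Theorem 1. ∎

## 6. Sharpness of the threshold

We show that a code whose storage is close to (1) must look locally like the code in Lemma 7.

**Proof of Theorem 2(b).** Put $\eta=\varepsilon/(r+1)$. The hypothesis $d\ge(\gamma_k+\varepsilon)M$ gives
$$2d/q\ge(\rho_r+2\eta)\binom mr. \tag{12}$$

In a 0-or-2 system on $p>r$ vertices, all multiplicities are at most 2, and no two doubled edges share $r-1$ vertices. So there are $O(p^{r-1})$ doubled edges. Removing both copies of each leaves a simple 0-or-2 system. We can therefore fix $p\ge2r+3$ such that every 0-or-2 system on $p$ vertices has at most $(\rho_r+\eta)\binom pr$ edges. Below, implied constants depend only on $r$ and $p$.

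Suppose that some CBC has $\Delta\le\delta qm^r$. Then the right side of (4) is at most $\delta m^{r+2}$. For $1\le j\le r-1$ we have
$$b_j=\binom{m-j}{r+2-j}-O(m^2)=\Theta(m^{r+2-j}),$$
so $n_j=O(\delta m^j)$. Likewise $n_{r+2}\le\delta m^{r+2}$, and at most $\delta m^{r+2}$ sets $Y$ have $\sigma(Y)>0$.

Choose a uniformly random $p$-set $W\subseteq V$. Call it *bad* if it contains a member of size at most $r-1$, a member of size $r+2$, or an $(r+2)$-set $Y$ with $\sigma(Y)>0$. A fixed $j$-set lies in $W$ with probability at most $(p/m)^j$. So $W$ is bad with probability $O(\delta)$.

If $W$ is not bad, then (6) and the Fact show that $h(S)=0$ for all $(r+1)$-sets $S\subseteq W$. By (5),
$$\sum_{T\subset S}f(T)=2-2g(S)\in\{0,2\}.$$
Hence the members of size $r$ inside $W$ form a 0-or-2 system, and there are at most $(\rho_r+\eta)\binom pr$ of them. If $W$ is bad, there are at most $r\binom pr$ of them, since $f\le r$. Taking expectations gives
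$$n_r\le(\rho_r+\eta+O(\delta))\binom mr .$$
Since $s\le n_r+O(\delta m^{r-1})$, we obtain
$$2d/q=s+\Delta/q\le(\rho_r+\eta+O(\delta))\binom mr .$$
For small enough $\delta=\delta(k,\varepsilon)$, this contradicts (12).

Thus every CBC has $\Delta>\delta qm^r$. Its storage is therefore
$$(k-2)n-s=(k-2)n-2d/q+\Delta/q>(k-2)n-2d/q+\delta m^{k-3}. \qquad ∎$$

## 7. What remains open

Theorem 2 does not determine $N(n,k,m)$ below the threshold. For $k\ge8$, finding the value of $\gamma_k$ is the asymptotic form of the Frankl–Füredi question.

It would be interesting to know whether $\gamma_k$ is bounded away from zero, that is, whether $\rho_r=\Theta(1/r)$. For the weaker condition that every $r+1$ vertices span at most two edges, the order $1/r$ was recently established by Pikhurko, Yang and Zhu [11], who also credit independent work of Pickhardt.

## References

1. S. Bhattacharya, S. Ruj, B. Roy, Combinatorial batch codes: a lower bound and optimal constructions, *Adv. Math. Commun.* 6 (2012), 165–174. arXiv:1102.4951.
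2. R. A. Brualdi, K. P. Kiernan, S. A. Meyer, M. W. Schroeder, Combinatorial batch codes and transversal matroids, *Adv. Math. Commun.* 4 (2010).
3. Cs. Bujtás, Zs. Tuza, Optimal batch codes: many items or low retrieval requirement, *Adv. Math. Commun.* 5 (2011).
4. P. Frankl, Z. Füredi, An exact result for 3-graphs, *Discrete Math.* 50 (1984), 323–328.
5. D. H. Gottlieb, A certain class of incidence matrices, *Proc. Amer. Math. Soc.* 17 (1966), 1233–1237.
6. R. L. Graham, N. J. A. Sloane, Lower bounds for constant weight codes, *IEEE Trans. Inform. Theory* 26 (1980), 37–43.
7. K. Gunderson, J. Semeraro, Tournaments, 4-uniform hypergraphs, and an exact extremal result, *J. Combin. Theory Ser. B* 126 (2017). arXiv:1509.03268.
8. Y. Ishai, E. Kushilevitz, R. Ostrovsky, A. Sahai, Batch codes and their applications, *Proc. STOC 2004*, 262–271.
9. D. Jia, G. Zhang, Some optimal combinatorial batch codes with $k=5$, *Discrete Appl. Math.* (2019).
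10. M. B. Paterson, D. R. Stinson, R. Wei, Combinatorial batch codes, *Adv. Math. Commun.* 3 (2009), 13–27.
11. O. Pikhurko, J. Yang, X. Zhu, Turán densities of hypergraph augmentations, arXiv:2610.11757.
12. Y. Shen, D. Jia, G. Zhang, The results on optimal values of some combinatorial batch codes, *Adv. Math. Commun.* 12 (2018).
13. A. Sidorenko, Turán numbers of $r$-graphs on $r+1$ vertices, *J. Combin. Theory Ser. B* (2024).
14. N. Silberstein, A. Gál, Optimal combinatorial batch codes based on block designs, *Des. Codes Cryptogr.* 78 (2016). arXiv:1312.5505.
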